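\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\prob}{\boldsymbol{P}}
\newcommand{\expect}{\boldsymbol{E}}
\newcommand{\CM}{\mathfrak{H}}
\newcommand{\Nor}{\mathfrak{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\wi}{\mathbf{i}}
\newcommand{\wj}{\mathbf{j}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\var}[1]{{#1}\text{-}\mathrm{var}}

\begin{document}

\title[A short proof of the expansion of the density]
{A short proof of the asymptotic expansion of the density
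for hypoelliptic rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inahama and Naganuma obtained the full off-diagonal short time expansion of the density
for a rough differential equation driven by fractional Brownian motion
with Hurst parameter $1/4<H\le 1/2$, under H\"ormander's condition.
We give a short proof of their theorem under the same assumptions.
Watanabe's distribution theory is replaced by the implicit function theorem
and integration by parts, both in finite dimensions.
The proof also shows that the expansion is the Taylor series of a smooth function
of $t^H$ and $t^{1-2H}$ which is even in the first variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter
$H\in(1/4,1/2]$, and consider the rough differential equation (RDE)
\begin{equation}\label{eq:rde}
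	dy_t=\sum_{i=1}^d V_i(y_t)\,dw^i_t+V_0(y_t)\,dt,
	\qquad y_0=a\in\R^n .
\end{equation}
If the vector fields satisfy H\"ormander's condition at $a$, then $y_t$ has a smooth density
$p_t(a,\cdot)$; see \cite{HP,CHLT,I14}.
Our subject is the behavior of $p_t(a,a')$ as $t\searrow0$
when $a$ and $a'$ are joined by a unique, non-degenerate path of least energy.

For $H=1/2$ the full expansion is due to Ben Arous \cite{BA1};
see also Bismut \cite{Bi} and Watanabe \cite{Wa}.
Elliptic equations were treated in \cite{BO,I16a} for $H>1/2$ and in \cite{I16b} for $H>1/3$.
The general result is the theorem of Inahama and Naganuma \cite{IN},
and theirs is the only proof of it that we know.
It applies Watanabe's theory of generalized Wiener functionals. For this it needs
a fractional Taylor expansion of the Lyons--It\^o map in all Gaussian Sobolev spaces,
a cut-off built from Besov rough path norms,
and inverse moments of the Malliavin matrices of both the scaled and the shifted equation.
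Its last step follows \cite{I16b} and uses the Hilbert--Schmidt property of a Hessian.

The purpose of this paper is to prove the same theorem without these tools.
Put $\epsilon=t^H$. The argument has three steps.
\begin{enumerate}
\item We split off the $n$ Gaussian coordinates normal to the end point constraint at the minimizer,
and solve the constraint for them.
The part of the density coming from paths near the minimizer is then an ordinary expectation.
It is expanded by differentiating under the expectation sign.
\item The remaining part has exponentially small mass near $a'$, by large deviations.
An interpolation inequality turns this into a pointwise bound,
provided that the derivatives of the density grow at most like powers of $1/\epsilon$.
\item This crude bound is the only place where H\"ormander's condition enters.
We prove it by integrating the characteristic function by parts
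along finitely many Lipschitz paths, chosen at random.
\end{enumerate}
We use no result of \cite{IN} or \cite{I16b}, and we do not quote Norris' lemma or H\"ormander's theorem.
The results on rough paths that we quote are listed in Section~\ref{sec:prelim}.
None of them concerns Lie brackets or densities.

Several of the ideas are known.
The splitting in the first step goes back to Bismut \cite{Bi},
and a splitting along one direction appears in the work of Friz, Gassiat and Pigato \cite{FGP} on option prices.
Deriving exponential integrability of the Hessian from large deviations (Lemma~\ref{lem:exp})
follows Ben Arous \cite{BA2} and Friz and Klose \cite{FK}.
Localization by large deviations together with a polynomial bound is also the strategy of
\cite[Lemma~6.1]{IN}, where it is carried out with generalized expectations.
For a systematic use of interpolation in the study of densities, see \cite{BC}.
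Lemmas~\ref{lem:rough} and~\ref{lem:bracket} are short versions of the pathwise argument of
Hairer and Pillai \cite{HP} and of Cass, Hairer, Litterer and Tindel \cite{CHLT},
with bookkeeping in the spirit of \cite{Ha}.
The integration by parts is Malliavin's, in finite dimensions.
Our contribution is to combine these ideas so that all differentiation takes place in finitely many variables.
We have not seen the random choice of directions (Lemma~\ref{lem:dir}) elsewhere.

The paper is arranged as follows.
Section~\ref{sec:setting} states the theorem and Section~\ref{sec:prelim} lists the quoted results.
Section~\ref{sec:param} treats the dependence of solutions on parameters.
Section~\ref{sec:deriv} carries out the third step, and Section~\ref{sec:proof} the first two.

We write $\N=\{0,1,2,\dots\}$.
The class $C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives.
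The Jacobi matrix of a vector field $U$ is $\nabla U$, and $[V,U]=(\nabla U)V-(\nabla V)U$.
The positive constants $C$, $c$ and $\mu$ may change from line to line and never depend on $\epsilon$.

\section{Setting and main result}\label{sec:setting}

\subsection{Setting}
Fix $1/4<H\le1/2$ and vector fields $V_0,\dots,V_d\in C_b^\infty$ on $\R^n$,
and let $\sigma=[V_1,\dots,V_d]$.
The time interval is $[0,1]$.
The components of $w$ are independent centered Gaussian processes with covariance
$\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$, and \eqref{eq:rde} is driven by the canonical rough path $\bw$ above $w$.

Let $\CM$ be the Cameron--Martin space of $w$.
For $\gamma\in\CM$ let $\phi^0(\gamma)$ solve the Young equation
$d\phi^0_t=\sigma(\phi^0_t)\,d\gamma_t$, $\phi^0_0=a$.
Let $J(\gamma)$ be its Jacobian with respect to $a$, and put $K(\gamma)=J(\gamma)^{-1}$.
The map $\phi^0_1\colon\CM\to\R^n$ is continuously differentiable, with
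\begin{equation}\label{eq:Dphi}
	D\phi^0_1(\gamma)h=\int_0^1J_1(\gamma)K_s(\gamma)\sigma(\phi^0_s(\gamma))\,dh_s .
\end{equation}
Set $Q(\gamma)=D\phi^0_1(\gamma)D\phi^0_1(\gamma)^*$ and
$K_a^{a'}=\{\gamma\in\CM\mid\phi^0_1(\gamma)=a'\}$.

\subsection{Assumptions}
Let $\mathcal V_0=\{V_1,\dots,V_d\}$,
$\mathcal V_{m+1}=\{[V_i,U]\mid U\in\mathcal V_m,\ 0\le i\le d\}$ and $\mathcal V=\bigcup_m\mathcal V_m$.
The hypotheses are those of \cite{IN}.
\begin{itemize}
\item[(A1)] The vectors $U(a)$, $U\in\mathcal V$, span $\R^n$.
\item[(A2)] The set $K_a^{a'}$ is not empty and has exactly one element $\bar\gamma$ of least norm.
\item[(A3)] The matrix $Q(\bar\gamma)$ is positive definite.
\item[(A4)] Every smooth curve $f$ in $K_a^{a'}$ with $f(0)=\bar\gamma$ and $f'(0)\ne0$ satisfies
$(d/ds)^2|_{s=0}\|f(s)\|_\CM^2>0$.
\end{itemize}
We write $\En=\|\bar\gamma\|_\CM^2/2$.

\subsection{Index sets}
Let $\Lambda_1=\N+H^{-1}\N$.
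The index set $\Lambda_4$ of \cite{IN} is the additive semigroup generated by the non-negative numbers
of the form $\kappa-1$ or $\kappa-2$ with $\kappa\in\Lambda_1$.
These generators include $0$, $1$ and $H^{-1}-2$.
Since $n_1+n_2H^{-1}=(n_1+2n_2)+n_2(H^{-1}-2)$, it follows that
\begin{equation}\label{eq:Lambda}
	\Lambda_4=\N+(H^{-1}-2)\N .
\end{equation}
We enumerate $\Lambda_4$ as $0=\lambda_0<\lambda_1<\lambda_2<\cdots$.

\subsection{Statement of the main result}
The first assertion below is \cite[Theorem~2.3]{IN}. The second is the form in which we prove it.

\begin{theorem}\label{thm:main}
Let $a\ne a'$ and assume \textup{(A1)--(A4)}. Then, as $t\searrow0$,
\begin{equation}\label{eq:main}
	p_t(a,a')\sim\exp\Bigl(-\frac{\|\bar\gamma\|_\CM^2}{2t^{2H}}\Bigr)\frac1{t^{nH}}
	\bigl\{\alpha_0+\alpha_{\lambda_1}t^{\lambda_1H}+\alpha_{\lambda_2}t^{\lambda_2H}+\cdots\bigr\}
\end{equation}
with real constants $\alpha_{\lambda_j}$ and $\alpha_0>0$.
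More precisely, there are $\epsilon_0,c>0$ and a smooth function $A(\epsilon,u)$ on
$(-\epsilon_0,\epsilon_0)\times(-2,2)$, even in $\epsilon$ and with $A(0,u)>0$, such that
\begin{equation}\label{eq:precise}
	p_t(a,a')=t^{-nH}e^{-\En/t^{2H}}\bigl\{A(t^H,t^{1-2H})+O(e^{-c/t^{2H}})\bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:precise}, only the powers $t^{2Hj+(1-2H)k}$ with $j,k\in\N$ occur in the braces in \eqref{eq:main}.
If $V_0\equiv0$, the function $A$ constructed below does not depend on $u$.
In that case, and also when $H=1/2$, the expansion is in integer powers of $t^{2H}$,
as in \cite[Remark~2.4]{IN} and \cite{BA1}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Fix $p$ with $\max\{3,1/H\}<p<4$ and $q$ with $(H+1/2)^{-1}<q<4/3$, and put $\beta=1/p$. Then
\[
	1/4<\beta<\min\{H,1/3\},\qquad 1/p+1/q>1 .
\]
We use rough paths with three levels for all $H$, so there are no cases to distinguish.

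\subsection{Rough path analysis}
Let $G\Omega_p$ be the space of geometric $p$-rough paths with the $p$-variation topology.
The lifts of smooth paths are dense in it.
For $\bx\in G\Omega_p$ we write $x$ for the underlying path,
$\bx^{\wi}_{s,t}$ for the iterated integral indexed by a word $\wi=(i_1,\dots,i_k)$,
and $c\bx$ for the dilation by $c\in\R$. Set
\[
	\|\bx\|_{[s,t]}=\Bigl(\sum_{k=1}^3\|\bx^k\|_{\var{p/k};[s,t]}^{p/k}\Bigr)^{1/p},
	\qquad\|\bx\|=\|\bx\|_{[0,1]},
\]
where $\bx^k$ is the $k$th level. Then $\|c\bx\|=|c|\,\|\bx\|$.
Let $N(\bx)\ge1$ be the least number of intervals in a partition of $[0,1]$
such that $\|\bx\|_{[s,t]}\le1$ on each of them.
We need the following facts from \cite{FV}.

\begin{itemize}
\item[(R1)] (\cite[Section~9.4]{FV}.)
For a continuous path $h$ of finite $q$-variation, the Young pairing $(\bx,h)$
and the Young translation $\bx+h$ are defined.
They are continuous in $\bx$ and $h$, and they extend the usual operations on smooth paths.
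Moreover $\|(\bx,h)\|_{[s,t]}\le C(\|\bx\|_{[s,t]}+\|h\|_{\var q;[s,t]})$.

\item[(R2)] (\cite[Proposition~11.11 and Theorem~11.12]{FV}.)
An RDE $dy=\sum_iW_i(y)\,d\bx^i$ with $W_i\in C_b^\infty$ generates a flow of diffeomorphisms $\psi_{s,t}$.
The derivatives of order $k\ge1$ of $\psi_{s,t}$ and $\psi_{s,t}^{-1}$ are bounded by a constant
depending only on $k$, $p$, the $W_i$ and an upper bound for $\|\bx\|_{[s,t]}$.
The point $\psi_{0,t}(y_0)$ and its derivatives in $y_0$ are continuous in $(t,y_0,\bx)$.

\item[(R3)] (\cite[Corollary~10.15]{FV}, with $f(y)$ adjoined as a coordinate.)
For a solution $y$ of such an RDE, $f\in C_b^\infty$ and $s\le t$,
\[
	\Bigl|f(y_t)-f(y_s)-\sum_{k=1}^3\sum_{i_1,\dots,i_k}
	W_{i_1}\cdots W_{i_k}f(y_s)\,\bx_{s,t}^{(i_1,\dots,i_k)}\Bigr|\le C\|\bx\|_{[s,t]}^4 .
\]
\end{itemize}

\subsection{Fractional Brownian rough path}
We realize $w$ on the abstract Wiener space $(\Omega,\CM,\prob)$,
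where $\Omega$ is the closure of $\CM$ in the $p$-variation norm.
The lift of $h\in\CM$ is denoted by $\bh$.

\begin{itemize}
\item[(G1)] (\cite{FV06,DU}.)
The space $\CM$ embeds continuously into the continuous paths of finite $q$-variation.
It contains every Lipschitz path $h$ with $h_0=0$, and $\|h\|_\CM\le C\|\dot h\|_\infty$.

\item[(G2)] (\cite{CQ}, \cite[Lemma~15.58]{FV}.)
The lift $\bw$ is the limit of the lifts of the dyadic piecewise linear approximations of $w$.
It is defined on a Borel set of full measure which is invariant under translations by $\CM$.
On this set, the lift of $w+h$ is $\bw+h$ for all $h\in\CM$.

\item[(G3)] (\cite[Theorem~15.33]{FV}, \cite[Theorem~6.3 and Remark~6.4]{CLL}.)
The random variables $\sup_{s<t}\|\bw\|_{[s,t]}/(t-s)^\beta$ and $e^{N(\bw)}$ have moments of all orders.

\item[(G4)] (\cite{MS}, \cite[Theorem~15.55]{FV}.)
Put $\mathcal I(\bh)=\|h\|_\CM^2/2$ for $h\in\CM$, and $\mathcal I=\infty$ elsewhere on $G\Omega_p$.
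The sets $\{\mathcal I\le R\}$ are compact, and
$\limsup_{\epsilon\searrow0}\epsilon^2\log\prob(\epsilon\bw\in F)\le-\inf_F\mathcal I$
for every closed $F\subset G\Omega_p$.
\end{itemize}

\subsection{Large deviations}
We apply (G4) twice, both times in the following form.

\begin{lemma}\label{lem:ldp}
Let $R\ge0$, and let $F_\eta\subset G\Omega_p$, $\eta>0$, be closed sets which decrease as $\eta\searrow0$.
Suppose that $\|h\|_\CM^2/2>R$ for every $h\in\CM$ with $\bh\in\bigcap_\eta F_\eta$.
Then there are $\eta,c>0$ such that
$\prob(\epsilon\bw\in F_\eta)\le e^{-(R+c)/\epsilon^2}$ for all small $\epsilon$.
\end{lemma}

\begin{proof}
The compact sets $F_\eta\cap\{\mathcal I\le R+\eta\}$ are nested and have empty intersection.
Hence one of them is empty. Apply (G4) to the corresponding $F_\eta$, with $c=\eta/2$.
\end{proof}

\section{Parameter dependence of the Lyons--It\^o map}\label{sec:param}

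For $\bx\in G\Omega_p$ over $\R^d$ and $\tau\in\R$, let $y$ solve
\begin{equation}\label{eq:general}
	dy_t=\sigma(y_t)\,d\bx_t+\tau V_0(y_t)\,dt,\qquad y_0=a .
\end{equation}
Put $\Phi(\bx,\tau)=y_1$, $J_t=\partial y_t/\partial a$ and $K_t=J_t^{-1}$.
The map $\Phi$ is continuous, and $\Phi(\bh,0)=\phi^0_1(h)$ for $h\in\CM$.
By the self-similarity of fBm, the solution of \eqref{eq:rde} at time $t=\epsilon^{1/H}$ has the law of
\[
	Y^\epsilon=\Phi(\epsilon\bw,\epsilon^{1/H}),\qquad 0<\epsilon\le1 .
\]
All the differentiability we need comes from treating parameters as initial conditions.

\begin{proposition}\label{prop:param}
Let $k,m,R\ge1$, and let $h_1,\dots,h_m\in\CM$ have norm at most $R$.
For every $\bx$, the function
\[
	\R^{2+m}\ni(\epsilon,\tau,z)\longmapsto\Phi\Bigl(\epsilon\bx+\sum_jz_jh_j,\ \tau\Bigr)
\]
is smooth, and its derivatives are continuous in $(\epsilon,\tau,z,\bx)$.
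On $[-R,R]^{2+m}$, its derivatives of orders $1,\dots,k$,
and the matrices $J_t$ and $K_t$ of the corresponding equation, are bounded by $C^{N(\bx)}$.
The constant $C$ depends on $k$, $m$ and $R$, but not on $\bx$ or the $h_j$.
\end{proposition}

\begin{proof}
Adjoin $(\epsilon,\tau,z)$ to the state as coordinates which are constant in time.
The equation becomes an RDE with vector fields $\epsilon V_i$, $z_jV_i$ and $\tau V_0$,
driven by the pairing of $\bx$ with $h_1,\dots,h_m$ and the path $t\mapsto t$.
This is clear for smooth drivers and follows in general by continuity.
Multiply the vector fields by a cut-off in $(\epsilon,\tau,z)$ which equals $1$ near $[-R,R]^{2+m}$.
They are then in $C_b^\infty$, and (R2) gives smoothness and continuity.

Write $[f]=\max_{1\le j\le k}\|\nabla^jf\|_\infty$.
By (R1), (R2) and (G1), the extended flow up to any time $t$ is a composition of at most $N(\bx)$
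diffeomorphisms $\psi$ with $[\psi]\le C$ and $[\psi^{-1}]\le C$.
For such $\psi$ the chain rule gives $[f\circ\psi^{\pm1}]\le C'[f]$ for every $f$.
Iterating this inequality proves the bounds.
\end{proof}

We also need two first derivatives. Define the Young integral
\[
	\ell(x)=\int_0^1J_1(\bar\gamma)K_s(\bar\gamma)\sigma(\phi^0_s(\bar\gamma))\,dx_s\in\R^n .
\]
Its integrand has finite $q$-variation, so $\ell$ is linear and continuous in the $p$-variation norm.
For a Lipschitz path $h$ we have
\begin{align}
	\partial_z\big|_{z=0}\,\Phi(\bx+zh,\tau)&=\int_0^1J_1K_s\sigma(y_s)\,dh_s,\label{eq:duhamel}\\
	\partial_\epsilon\big|_{\epsilon=0}\,\Phi(\epsilon\bx+\bar\gamma,0)&=\ell(x).\label{eq:first}
\end{align}
When $\bx$ is the lift of a smooth path, both are the variation of constants formula \eqref{eq:Dphi}, with a drift in the first case.
They extend to all $\bx$ because both sides are continuous.

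\section{Bounds on the derivatives of the density}\label{sec:deriv}

\subsection{Notation and result of this section}
Only (A1) is assumed in this section. We prove the following.

\begin{proposition}\label{prop:density}
For $0<\epsilon\le1$ the random vector $Y^\epsilon$ has a smooth density $p^\epsilon$.
For every $k$ there are $C$ and $\mu$ such that $\|p^\epsilon\|_{C^k(\R^n)}\le C\epsilon^{-\mu}$.
\end{proposition}

Let $y,J,K$ belong to \eqref{eq:general} with driver $\epsilon\bw$ and $\tau=\epsilon^{1/H}$.
For a unit vector $v\in\R^n$ and a vector field $U\in C_b^\infty$, put
\[
	\eta_t=(J_1K_t)^\top v,\qquad Z^U_t=\langle\eta_t,U(y_t)\rangle,\qquad
	\varphi(w)=\langle v,Y^\epsilon\rangle .
\]
Write $\partial_h$ for the derivative of a function of $w$ in the direction $h$.
By (G2) and \eqref{eq:duhamel}, for Lipschitz $h$ with $h_0=0$,
\begin{equation}\label{eq:dh}
	\partial_h\varphi=\epsilon\sum_{i=1}^d\int_0^1Z^{V_i}_t\,dh^i_t .
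\end{equation}

The letter $M$ denotes a random variable $M\ge1$ which has moments of all orders
and does not depend on $\epsilon$ or $v$. It may change from line to line.
Constants do not depend on $v$ either.
By Proposition~\ref{prop:param} and (G3), we have $M^{-1}\le|\eta_t|\le M$ and $\|Z^U\|_\infty\le M$.

For non-negative random variables $X,X'\le M$ depending on $(\epsilon,v)$, we write
\[
	X\prec X'\quad\text{if}\quad X\le M\epsilon^{-\mu}(X')^c\ \text{ for some }\mu,c>0 .
\]
This relation is transitive.
Since $X'\le M$, the exponent $c$ can always be decreased,
so $X_1\prec X'$ and $X_2\prec X'$ imply $X_1+X_2\prec X'$.
Moreover, for constants $b,c>0$,
\begin{equation}\label{eq:opt}
	X\le M\epsilon^{-\mu}(r^{-b}X'+r^c)\ \text{ for all }r\in\{1,\tfrac12,\tfrac14,\dots\}
	\quad\Longrightarrow\quad X\prec X' .
\end{equation}
Indeed, if $0<X'\le1$, take $r$ within a factor $2$ of $(X')^{1/(b+c)}$.
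If $X'=0$, let $r\to0$, and if $X'>1$, use $X\le M$.
A dyadic interval is an interval $I=[jr,(j+1)r]\subset[0,1]$ with $j\in\N$ and $r$ as in \eqref{eq:opt}.

\subsection{Use of H\"ormander's condition}
Fix $\theta\in(1/2,2\beta)$.
The first lemma is the H\"older roughness of fBm, due to \cite{HP,CHLT}. We include a proof.

\begin{lemma}\label{lem:rough}
For all $u\in\R^d$ and all dyadic intervals $I=[s,s+r]$,
\[
	|u|\,r^\theta\le M\max_{t\in I}|\langle u,w_t-w_s\rangle| .
\]
\end{lemma}

\begin{proof}
Let $\rho_I=r^H/\min_{|u|=1}\max_{t\in I}|\langle u,w_t-w_s\rangle|$.
Its law does not depend on $I$, because fBm is self-similar and has stationary increments.
For $m>d$, the $m\times d$ matrix $(w^i_{j/m})_{j,i}$ has independent columns
with the same non-degenerate Gaussian law.
So it is the product of a fixed invertible $m\times m$ matrix and a standard Gaussian matrix $G$.
Let $D_i$ be the distance from the $i$th column of $G$ to the span of the others. Then
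\[
	\max_{t\le1}|\langle u,w_t\rangle|\ge c\,|Gu|\ge c\,|u_i|D_i\qquad(1\le i\le d),
\]
so $\rho_{[0,1]}\le C\max_iD_i^{-1}$.
Each $D_i^2$ is chi-squared with $m-d+1$ degrees of freedom, and $m$ is arbitrary.
Hence $\rho_{[0,1]}$ has moments of all orders.
Since $\theta>H$, for all large $k$,
\[
	\expect\Bigl[\sup_I\bigl(|I|^{\theta-H}\rho_I\bigr)^k\Bigr]
	\le\sum_{j\ge0}2^j\,2^{-jk(\theta-H)}\,\expect[\rho_{[0,1]}^k]<\infty .
\]
Take $M=1+\sup_I|I|^{\theta-H}\rho_I$.
\end{proof}

\begin{lemma}\label{lem:bracket}
Each $Z^U$ satisfies $|Z^U_t-Z^U_s|\le M|t-s|^\beta$. Moreover,
\[
	1\prec\max_{1\le i\le d}\|Z^{V_i}\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\bx$ be the pairing of $\epsilon\bw$ with the path $t\mapsto\epsilon^{1/H}t$, which we label $0$.
The pair $(y,\eta)$ solves the RDE driven by $\bx$ with vector fields
$W_i(y,\eta)=(V_i(y),-\nabla V_i(y)^\top\eta)$, $0\le i\le d$.
The functions $f_U(y,\eta)=\langle\eta,U(y)\rangle$ satisfy $W_if_U=f_{[V_i,U]}$.
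By linearity, $(y,\eta/\|\eta\|_\infty)$ solves the same equation.
Its second component stays in the unit ball, so (R3) applies to it after a cut-off.

By (R1) and (G3), $\|\bx\|_{[s,t]}\le M(t-s)^\beta$.
A word of length two or three which contains the letter $0$ has an iterated integral of the form
$\epsilon^{1/H}\int_s^t\bx^{\wi}_{s,u}\bx^{\wj}_{u,t}\,du$, where $\wi$ and $\wj$ are not both empty.
This is at most $M(t-s)^{1+\beta}\le M(t-s)^{4\beta}$ in absolute value.
Put $U_{\wi}=[V_{i_1},[\dots,[V_{i_k},U]\dots]]$. We obtain
\begin{equation}\label{eq:euler}
	\Bigl|Z^U_t-Z^U_s-\sum_{\wi}\epsilon^{|\wi|}Z^{U_{\wi}}_s\,\bw^{\wi}_{s,t}
	-\epsilon^{1/H}(t-s)Z^{[V_0,U]}_s\Bigr|\le M(t-s)^{4\beta},
\end{equation}
where $\wi$ runs over the words in $\{1,\dots,d\}$ of length $1\le|\wi|\le3$.
This gives the H\"older bound.
In particular, up to an error $Mr^\beta$, the supremum of any $|Z^U|$ is attained
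at the left end point of a dyadic interval of length $r$.

Let $I=[s,s+r]$ be dyadic. For $t\in I$, \eqref{eq:euler} gives
\[
	\epsilon\,\Bigl|\sum_{i=1}^dZ_s^{[V_i,U]}(w^i_t-w^i_s)\Bigr|\le2\|Z^U\|_\infty+Mr^{2\beta}.
\]
Lemma~\ref{lem:rough} therefore yields, for $1\le i\le d$,
\[
	\|Z^{[V_i,U]}\|_\infty\le M\epsilon^{-1}\bigl(r^{-\theta}\|Z^U\|_\infty+r^{2\beta-\theta}+r^\beta\bigr).
\]
By \eqref{eq:opt}, $\|Z^{[V_i,U]}\|_\infty\prec\|Z^U\|_\infty$ for $1\le i\le d$. Iterating,
\[
	X:=\|Z^U\|_\infty+\sum_{\wi}\|Z^{U_{\wi}}\|_\infty\prec\|Z^U\|_\infty .
\]
Now take $t=s+r$ in \eqref{eq:euler} and divide by $\epsilon^{1/H}r$. This gives
\[
	\|Z^{[V_0,U]}\|_\infty\le M\epsilon^{-1/H}\bigl(r^{-1}X+r^{4\beta-1}+r^\beta\bigr).
\]
Since $4\beta>1$, \eqref{eq:opt} shows that $\|Z^{[V_0,U]}\|_\infty\prec\|Z^U\|_\infty$ as well.

By induction, $\|Z^U\|_\infty\prec\max_{1\le i\le d}\|Z^{V_i}\|_\infty$ for each $U\in\mathcal V$.
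By (A1) there are $U_1,\dots,U_n\in\mathcal V$ whose values at $a$ form a basis.
Then $M^{-1}\le|\eta_0|\le C\sum_j|Z_0^{U_j}|$, which completes the proof.
\end{proof}

\subsection{Integration by parts}
We now turn Lemma~\ref{lem:bracket} into a lower bound for finitely many directional derivatives.

\begin{lemma}\label{lem:dir}
Let $k\ge1$ and $m=8k+1$. There are $C$ and $\mu$ with the following property.
For each $\epsilon$ and $v$ there are deterministic Lipschitz paths $h_1,\dots,h_m$, starting at $0$
and with $\|\dot h_j\|_\infty\le2\sqrt d$, such that $\Sigma=\sum_{j=1}^m(\partial_{h_j}\varphi)^2$ satisfies
$\expect[\Sigma^{-4k}]\le C\epsilon^{-\mu}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the supremum of $\epsilon\,|I|\,\bigl|\int_IZ^{V_i}_t\,dt\bigr|$ over all dyadic $I$ and $1\le i\le d$.
Comparing $Z^{V_i}$ with its averages over intervals of length $r$ gives
$\|Z^{V_i}\|_\infty\le\epsilon^{-1}r^{-2}\Delta+Mr^\beta$.
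By \eqref{eq:opt} and Lemma~\ref{lem:bracket}, $1\prec\Delta$. That is, $\Delta^{-1}\le M\epsilon^{-\mu}$.

Let $\zeta_{I,i}$ be independent random variables, uniform on $[-1,1]$ and independent of $w$.
Define a random path $h$ by $h_0=0$ and $\dot h^i=\sum_I|I|\,\zeta_{I,i}\,1_I$.
Then $|\dot h^i|\le2$ almost everywhere, and \eqref{eq:dh} gives
\[
	\partial_h\varphi=\sum_{I,i}\zeta_{I,i}\cdot\epsilon\,|I|\int_IZ^{V_i}_t\,dt .
\]
Conditioning on $w$ and on all but one of the $\zeta_{I,i}$, and optimizing over that one,
we get $\prob(|\partial_h\varphi|\le\delta\mid w)\le\delta/\Delta$ for all $\delta>0$.
If $h_1,\dots,h_m$ are independent copies of $h$, it follows that
$\prob(\Sigma\le\delta^2\mid w)\le(\delta/\Delta)^m$. Hence
\[
	\expect[\Sigma^{-4k}\mid w]\le\Delta^{-8k}\Bigl(1+\int_1^\infty s^{-m/(8k)}\,ds\Bigr)=m\,\Delta^{-8k}.
\]
The expectation of the right-hand side is at most $C\epsilon^{-\mu}$.
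By Fubini's theorem, some realization of $h_1,\dots,h_m$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Fix $k$ and take $h_1,\dots,h_m$ from Lemma~\ref{lem:dir}. By (G1) they are bounded in $\CM$.
Let $\partial_j=\partial_{h_j}$, and let $\xi_j$ be the Wiener integral of $h_j$,
so that $\partial_l\xi_j=\langle h_l,h_j\rangle_\CM$.
Let $\mathcal P$ be the algebra of polynomials in the $\xi_j$, the numbers $\langle h_l,h_j\rangle_\CM$,
and the derivatives $\partial_{j_1}\cdots\partial_{j_l}\varphi$ with $l\ge1$.
It contains $\Sigma$ and is stable under the $\partial_j$.
By Proposition~\ref{prop:param} and (G3), each such polynomial is bounded in $L^2$ uniformly in $\epsilon$ and $v$.

Let $P\in\mathcal P$, $\lambda>0$, $\delta>0$ and $0\le l\le2k-2$.
We have $\ii\lambda\Sigma e^{\ii\lambda\varphi}=\sum_j\partial_j\varphi\;\partial_je^{\ii\lambda\varphi}$.
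One-dimensional Gaussian integration by parts along each $h_j$ gives
\[
	\ii\lambda\,\expect\Bigl[e^{\ii\lambda\varphi}\frac{P\,\Sigma}{(\Sigma+\delta)^{l+1}}\Bigr]
	=\sum_j\expect\Bigl[e^{\ii\lambda\varphi}(\xi_j-\partial_j)\frac{P\,\partial_j\varphi}{(\Sigma+\delta)^{l+1}}\Bigr].
\]
Since $\Sigma^{-l-2}\in L^2$, dominated convergence allows $\delta\searrow0$. We obtain
\[
	\ii\lambda\,\expect[e^{\ii\lambda\varphi}P\,\Sigma^{-l}]=\expect[e^{\ii\lambda\varphi}P'\,\Sigma^{-l-2}],
\]
where
\[
	P'=\Sigma\sum_j(\xi_j-\partial_j)(P\,\partial_j\varphi)+(l+1)P\sum_j\partial_j\varphi\;\partial_j\Sigma\in\mathcal P .
\]
Start from $P=1$ and $l=0$, and apply this identity $k$ times.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:dir},
\[
	\lambda^k\,\bigl|\expect[e^{\ii\lambda\langle v,Y^\epsilon\rangle}]\bigr|
	\le C\,\expect[\Sigma^{-4k}]^{1/2}\le C\epsilon^{-\mu},
\]
uniformly in $\lambda>0$ and $|v|=1$.
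As $k$ is arbitrary, Fourier inversion proves the proposition.
\end{proof}

\section{Off-diagonal short time asymptotics}\label{sec:proof}

From now on (A1)--(A4) are assumed. Recall that $p_t(a,\cdot)=p^\epsilon$ for $\epsilon=t^H$.

\subsection{Solving the end point constraint}
By \eqref{eq:Dphi}, the restriction of $\ell$ to $\CM$ is $D\phi^0_1(\bar\gamma)$, which is onto by (A3).
Let $\Nor\subset\CM$ be the orthogonal complement of its kernel.
We identify $\Nor$ with $\R^n$ by an orthonormal basis.
The map $L=\ell|_\Nor$ is invertible, and $|\det L|=(\det Q(\bar\gamma))^{1/2}$.
By the Lagrange multiplier rule, $\bar\gamma\in\Nor$.

The map $\pi=L^{-1}\ell$ is continuous in the $p$-variation norm,
and on $\CM$ it is the orthogonal projection onto $\Nor$.
Its components are thus continuous linear functionals on $\Omega$
which agree on $\CM$ with the coordinates along the basis of $\Nor$.
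Hence $\pi w$ is a standard Gaussian vector in $\Nor$, independent of $w-\pi w$. Define
\[
	\X=\{\bx\in G\Omega_p\mid\ell(x)=0\},\qquad \bx^\perp=\bx+(-\pi x)\in\X .
\]
The map $\bx\mapsto\bx^\perp$ is continuous and commutes with dilations, and $\bx=\bx^\perp+\pi x$.
By (G2), $\bw^\perp$ is the lift of $w-\pi w$. In particular it is independent of $\pi w$.

\begin{lemma}\label{lem:ift}
There are $r,\delta>0$ with the following properties.
For $\bx\in\X$, $\tau\in\R$ and $b\in\R^n$ with $\|\bx\|,|\tau|,|b-a'|<\delta$, the equation
\[
	\Phi(\bx+z,\tau)=b,\qquad z\in\Nor,\quad|z-\bar\gamma|<r,
\]
has exactly one solution $z(\bx,\tau,b)$, and this solution is continuous in $(\bx,\tau,b)$.
For every $\bx\in\X$, the map $(\epsilon,\tau,b)\mapsto z(\epsilon\bx,\tau,b)$ is smooth where it is defined,
$\partial_bz$ is invertible, and
\begin{equation}\label{eq:zbound}
	|\partial_\epsilon^j\partial_{\tau,b}^\nu\,z(\epsilon\bx,\tau,b)|\le C_{j,\nu}\|\bx\|^j
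\end{equation}
for all $j\in\N$ and all multi-indices $\nu$. At $(\epsilon,\tau,b)=(0,0,a')$ we have
\begin{equation}\label{eq:zvalues}
	z=\bar\gamma,\quad\partial_bz=L^{-1},\quad\partial_\epsilon z=0,\quad
	\partial_\epsilon^2z=-L^{-1}\partial_\epsilon^2\big|_{\epsilon=0}\Phi(\epsilon\bx+\bar\gamma,0).
\end{equation}
\end{lemma}

\begin{proof}
First let $\|\bx\|\le1$, and put $F(\epsilon,\tau,z)=\Phi(\epsilon\bx+z,\tau)$.
By Proposition~\ref{prop:param}, each derivative of $F$ is bounded on bounded sets, uniformly in $\bx$.
At $(0,0,\bar\gamma)$ we have $F=a'$ and $\partial_zF=L$,
and $\partial_\epsilon F=\ell(x)=0$ by \eqref{eq:first}.
Choose $r$ so that $\|\mathrm{Id}-L^{-1}\partial_zF\|\le1/2$ for $|\epsilon|,|\tau|,|z-\bar\gamma|\le r$.
Then choose $\delta\le r$ so that $|L^{-1}(F(\epsilon,\tau,\bar\gamma)-b)|<r/2$
for $|\epsilon|,|\tau|,|b-a'|<\delta$. Neither number depends on $\bx$.

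The map $z\mapsto z-L^{-1}(F(\epsilon,\tau,z)-b)$ is then a $1/2$-contraction
of the closed ball $|z-\bar\gamma|\le r$ into its interior.
Its fixed point depends only on $(\epsilon\bx,\tau,b)$, and it does so continuously.
It is smooth in $(\epsilon,\tau,b)$ by the implicit function theorem.
Differentiating $F(\epsilon,\tau,z)=b$ gives \eqref{eq:zvalues} and $\partial_bz=(\partial_zF)^{-1}$.
Since $\|(\partial_zF)^{-1}\|\le2\|L^{-1}\|$, it also bounds each derivative of $z$ uniformly in $\bx$.

For arbitrary $\bx\ne\bzero$ in $\X$, write $\epsilon\bx=(\epsilon\|\bx\|)\hat{\bx}$ with $\|\hat{\bx}\|=1$.
The chain rule gives \eqref{eq:zbound} and \eqref{eq:zvalues}.
\end{proof}

\subsection{Localization around the minimizer}
Let $\chi\colon\R\to[0,1]$ be smooth and even, equal to $1$ near $0$,
and with compact support in $(-\delta,\delta)$.
For $\epsilon^{1/H}<\delta$ and $|b-a'|<\delta$, define
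\begin{equation}\label{eq:local}
	\tilde p^{\,\epsilon}(b)=(2\pi\epsilon^2)^{-n/2}\,
	\expect\Bigl[\chi(\epsilon\|\bw^\perp\|)\,|\det\partial_bz|\,e^{-|z|^2/(2\epsilon^2)}\Bigr],
\end{equation}
where $z=z(\epsilon\bw^\perp,\epsilon^{1/H},b)$. The integrand is $0$ wherever the factor $\chi$ vanishes.

\begin{lemma}\label{lem:local}
There is $c>0$ such that
$p^\epsilon(a')-\tilde p^{\,\epsilon}(a')=O(e^{-(\En+c)/\epsilon^2})$ as $\epsilon\searrow0$.
\end{lemma}

\begin{proof}
Put $\Theta(\bx)=\chi(\|\bx^\perp\|)\,1_{\{|\pi x-\bar\gamma|<r\}}$.
Let $g$ be a bounded Borel function vanishing outside the ball $|b-a'|<\delta$.
Condition on $\bw^\perp$, integrate over the Gaussian vector $z=\epsilon\pi w$,
and substitute $b=\Phi(\epsilon\bw^\perp+z,\epsilon^{1/H})$ by Lemma~\ref{lem:ift}. This gives
\[
	\expect[\Theta(\epsilon\bw)\,g(Y^\epsilon)]=\int g(b)\,\tilde p^{\,\epsilon}(b)\,db .
\]
On this ball, $f=p^\epsilon-\tilde p^{\,\epsilon}$ is therefore the density of the positive measure
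$\expect[1-\Theta(\epsilon\bw);\,Y^\epsilon\in db]$.
By Proposition~\ref{prop:density} and \eqref{eq:zbound}, $f$ is smooth there, and
\begin{equation}\label{eq:fCk}
	\|f\|_{C^k}\le C_k\epsilon^{-\mu_k}\qquad\text{for every }k .
\end{equation}

The lift of $\bar\gamma$ has $\bx^\perp=\bzero$ and $\pi x=\bar\gamma$.
So it has an open neighborhood $O$ on which $\Theta=1$. The sets
\[
	F_\eta=\{\bx\notin O\mid|\Phi(\bx,\tau)-a'|\le\eta\text{ for some }\tau\in[-\eta,\eta]\}
\]
are closed. If $h\in\CM$ and $\bh$ lies in all of them, then $h\in K_a^{a'}$ and $h\ne\bar\gamma$.
Hence $\|h\|_\CM^2/2>\En$ by (A2).
Lemma~\ref{lem:ldp} provides $\eta\in(0,\delta)$ and $c>0$ such that, for small $\epsilon$,
\begin{equation}\label{eq:fL1}
	\int_{|b-a'|\le\eta}|f(b)|\,db\le\prob(\epsilon\bw\in F_\eta)\le e^{-(\En+2c)/\epsilon^2}.
\end{equation}

For $0<\rho\le\eta$ and $k\ge1$ we have
\begin{equation}\label{eq:interp}
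	|f(a')|\le C_k\Bigl(\rho^{-n}\int_{|b-a'|\le\rho}|f(b)|\,db+\rho^k\|f\|_{C^k}\Bigr).
\end{equation}
Indeed, for polynomials of degree less than $k$ this holds without the last term,
by scaling and the equivalence of norms in finite dimensions.
On the ball of radius $\rho$, the function $f$ differs from its Taylor polynomial
of degree $k-1$ at $a'$ by at most $C_k\rho^k\|f\|_{C^k}$.
Now take $\rho=e^{-c/(n\epsilon^2)}$ and fix $k$ with $kc/n>\En+c$.
Inserting \eqref{eq:fCk} and \eqref{eq:fL1} in \eqref{eq:interp} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $\bx\in\X$, set
\[
	S(\bx,\tau)=\tfrac12|z(\bx,\tau,a')|^2-\En,\qquad
	B(\bx)=\tfrac12\,\partial_\epsilon^2\big|_{\epsilon=0}S(\epsilon\bx,0).
\]
The function $S$ is defined for $\|\bx\|,|\tau|<\delta$, and $B$ is defined on all of $\X$.
By \eqref{eq:zvalues}, $S(\epsilon\bx,0)$ and its first derivative vanish at $\epsilon=0$,
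and $B(\bx)=\frac12\langle\bar\gamma,\partial_\epsilon^2z\rangle$.
The last formula in \eqref{eq:zvalues} and Proposition~\ref{prop:param} show that $B$ is continuous.
Clearly $B(c\bx)=c^2B(\bx)$.
Taylor's formula and \eqref{eq:zbound} give a constant $C_0$ such that
\begin{equation}\label{eq:taylor}
	|S(\epsilon\bx,\tau)-\epsilon^2B(\bx)|\le C_0\bigl(|\epsilon|^3\|\bx\|^3+|\tau|\bigr)
	\qquad(|\epsilon|\,\|\bx\|<\delta,\ |\tau|<\delta).
\end{equation}

\begin{lemma}\label{lem:exp}
There is $\kappa>0$ such that
$\expect\bigl[\exp\bigl(-B(\bw^\perp)+2\kappa\|\bw^\perp\|^2\bigr)\bigr]<\infty$.
\end{lemma}

\begin{proof}
Let $h\in\CM$ be non-zero and orthogonal to $\Nor$.
Then $f(s)=sh+z(s\bh,0,a')$ is a smooth curve in $K_a^{a'}$, with $f(0)=\bar\gamma$ and $f'(0)=h$.
By orthogonality, $\|f(s)\|_\CM^2/2=s^2\|h\|_\CM^2/2+\En+S(s\bh,0)$. Thus (A4) gives
\begin{equation}\label{eq:hess}
	-B(\bh)<\|h\|_\CM^2/2 .
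\end{equation}
Put $G_\eta(\bx)=-B(\bx^\perp)+\eta\|\bx^\perp\|^2$ and $F_\eta=\{G_\eta\ge1\}$.
If $h\in\CM$ and $\bh$ lies in every $F_\eta$, then $-B(\bh^\perp)\ge1$. In particular $h-\pi h\ne0$.
Applying \eqref{eq:hess} to $h-\pi h$ gives
$\|h\|_\CM^2/2\ge\|h-\pi h\|_\CM^2/2>1$.
By homogeneity and Lemma~\ref{lem:ldp}, there are $\eta,c>0$ such that, for large $s$,
\[
	\prob(G_\eta(\bw)\ge s)=\prob(s^{-1/2}\bw\in F_\eta)\le e^{-(1+c)s}.
\]
Hence $e^{G_\eta(\bw)}$ is integrable. Take $\kappa=\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the cut-off $\chi$ so that $C_0|s|\le\kappa$ for all $s$ in its support.
Let $\epsilon_0=(\delta/2)^{1/2}$, $|\epsilon|<\epsilon_0$ and $|u|<2$.
For $\bx\in\X$, the function $g(\epsilon)=S(\epsilon\bx,\epsilon^2u)$ satisfies $g(0)=g'(0)=0$. Therefore
\[
	\Psi(\epsilon,u,\bx):=\int_0^1(1-s)\,g''(s\epsilon)\,ds
\]
is a smooth extension of $\epsilon^{-2}S(\epsilon\bx,\epsilon^2u)$ across $\epsilon=0$,
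on the set where $|\epsilon|\,\|\bx\|<\delta$.
By \eqref{eq:zbound}, each of its derivatives in $(\epsilon,u)$ is bounded by a polynomial in $\|\bx\|$.
If $\epsilon\|\bx\|$ lies in the support of $\chi$, then \eqref{eq:taylor} gives
\[
	-\Psi(\epsilon,u,\bx)\le-B(\bx)+\kappa\|\bx\|^2+2C_0 .
\]
Define
\[
	\mathcal A(\epsilon,u,\bx)=(2\pi)^{-n/2}\,\chi(\epsilon\|\bx\|)\,
	|\det\partial_bz(\epsilon\bx,\epsilon^2u,a')|\,e^{-\Psi(\epsilon,u,\bx)},
\]
and set it equal to $0$ when $|\epsilon|\,\|\bx\|\ge\delta$.
The determinant does not vanish, so $\mathcal A$ is smooth in $(\epsilon,u)$ for each fixed $\bx$.
Each of its derivatives is bounded by
\[
	C(1+\|\bx\|)^C\,e^{-B(\bx)+\kappa\|\bx\|^2}\le C'e^{-B(\bx)+2\kappa\|\bx\|^2}.
\]
By Lemma~\ref{lem:exp} and dominated convergence, the function
\[
	A(\epsilon,u)=\expect[\mathcal A(\epsilon,u,\bw^\perp)]
\]
is smooth. It is even in $\epsilon$, because
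$\mathcal A(-\epsilon,u,\bx)=\mathcal A(\epsilon,u,(-1)\bx)$
and $(-1)\bw^\perp$ has the law of $\bw^\perp$.
Since $\Psi(0,u,\bx)=B(\bx)+u\,\partial_\tau S(\bzero,0)$, we also have
\[
	A(0,u)=\frac{e^{-u\,\partial_\tau S(\bzero,0)}}{\sqrt{(2\pi)^n\det Q(\bar\gamma)}}\;
	\expect\bigl[e^{-B(\bw^\perp)}\bigr]>0 .
\]

Take $u=\epsilon^{1/H-2}\in(0,1]$. Then \eqref{eq:local} reads
\[
	\tilde p^{\,\epsilon}(a')=\epsilon^{-n}e^{-\En/\epsilon^2}A(\epsilon,\epsilon^{1/H-2}).
\]
With $\epsilon=t^H$, this identity and Lemma~\ref{lem:local} prove \eqref{eq:precise}.

If $H<1/2$, both arguments of $A$ tend to $0$ as positive powers of $\epsilon$.
Taylor's formula at $(0,0)$ then expands $A(\epsilon,\epsilon^{1/H-2})$ to every order
in the powers $\epsilon^{j+k(1/H-2)}$, $j,k\in\N$.
By \eqref{eq:Lambda} this is \eqref{eq:main}, with $\alpha_0=A(0,0)>0$.
If $H=1/2$, then $u=1$ and $\Lambda_4=\N$.
Taylor's formula for $A(\cdot,1)$ gives \eqref{eq:main}, with $\alpha_0=A(0,1)>0$.
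\end{proof}

\end{document}
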